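\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\title{\vspace{-0.8cm}A short proof of Bondy's theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{REM}{Remark}

\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\numberwithin{figure}{section}

\begin{document}
\maketitle

\begin{abstract}
Lee and Samotij proved that for $p \gg n^{-1/2}$, a.a.s.~every Hamiltonian
subgraph of $G(n,p)$ that keeps more than a $(\frac12+o(1))$-proportion of the
edges has cycles of all lengths from $3$ to $n$. We give a short proof of their
theorem that quotes nothing beyond Chernoff's inequality. One double counting
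replaces the transference theorem of Schacht and of Conlon and Gowers, and one
construction gives all lengths from $7$ to $n$. The proof also applies to
pseudorandom graphs.
\end{abstract}

\section{Introduction}
\label{section_introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$,
and {\em pancyclic} if it has a cycle of each of the lengths $3, \ldots, n$.
Bondy~\cite{Bondy} showed that in dense graphs the first property implies the
second.

\begin{THM} \label{thm_Bondy}
If an $n$-vertex Hamiltonian graph has more than $n^2/4$ edges, then it is
pancyclic.
\end{THM}

The study of resilience, initiated by Sudakov and Vu~\cite{SuVu}, asks which
theorems of this kind survive when one considers subgraphs of the binomial random
graph $G(n,p)$ in place of subgraphs of $K_n$. Krivelevich, Lee, and
Sudakov~\cite{KrLeSu} proved that for $p \gg n^{-1/2}$, asymptotically almost
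surely (a.a.s.) one cannot destroy the pancyclicity of $G(n,p)$ by deleting at
most $(\frac12-o(1))np$ edges at each vertex. Lee and Samotij~\cite{LeSa} then
obtained the following counterpart of Theorem~\ref{thm_Bondy}, in which only the
total number of edges is restricted. Here and below, Hamiltonian subgraphs are
spanning.

\begin{THM} \label{thm_main}
For every $\eps > 0$ there is a $C$ such that, whenever $p \ge Cn^{-1/2}$,
a.a.s.~all Hamiltonian subgraphs of $G(n,p)$ with more than
$(\frac12+\eps)\frac{n^2p}{2}$ edges are pancyclic.
\end{THM}

\begin{REM}
Letting $\eps$ tend to zero slowly gives the form stated in the abstract. As
shown in~\cite{LeSa}, neither the constant $\frac12$ nor the order $n^{-1/2}$ can
be lowered.
\end{REM}

The proof in~\cite{LeSa}, which is the only earlier one we know of, has three
parts. Lengths $3$ to $7$ come from theorems of Haxell, Kohayakawa, and
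{\L}uczak~\cite{HaKoLu} and of Bondy and Simonovits~\cite{BoSi}. The other short
cycles and the nearly spanning ones come from a configuration of four chords of
the Hamilton cycle. It is counted in dense graphs and carried over to $G(n,p)$ by
the transference theorem of Schacht~\cite{Schacht} (see also Conlon and
Gowers~\cite{CoGo}). The remaining lengths come from a separate count of crossing
pairs of chords. The last two parts each take a union bound over all $n!$
orderings of the vertices.

In this paper we prove Theorem~\ref{thm_main}, with $C = O(\eps^{-8})$, using
none of these results. Probability is needed only to see that the edges of
$G(n,p)$ are evenly distributed. The rest rests on two observations. The first
concerns the fact behind Bondy's proof: if the degrees of $x$ and $y$ add up to
more than $n$, then every permutation of the vertices maps some neighbor of $x$
to a neighbor of $y$. A double counting shows that the sparse analogue holds for
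{\em almost all} pairs $x,y$ (Lemma~\ref{lemma_linked}). The second is that the
four chords of Lee and Samotij, when allowed to lie in more general position,
produce every length from $7$ to $n$ (Lemma~\ref{lemma_cycle}).

Several ingredients are borrowed. The four chords, and the pigeonhole argument in
Step~1 of Section~\ref{subsection_longer}, are from~\cite[Section~3.1]{LeSa}.
Pairing up chords by a cyclic shift is Bondy's idea~\cite{Bondy}. The treatment
of triangles is a version of Goodman's count~\cite{Goodman}, which Frankl and
R\"odl~\cite{FrRo} adapted to random graphs (see
also~\cite[Section~8.2]{JaLuRu}). Lemma~\ref{lemma_linked} is in the same spirit,
in that it counts in the host graph and then accounts for the deleted edges.
Berger, Lee, and Schacht~\cite{BeLeSc} use a count of this type for odd cycles of
fixed length. Throughout, $n$ is assumed to be large in terms of the constants
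involved. \\

\noindent\textbf{Notation.} We write $N_F(v)$ and $\deg_F(v)$ for the
neighborhood and the degree of $v$ in a graph $F$, and $e(F)$ for its number of
edges. The host graph is always $G$, and $V$ is its set of $n$ vertices. For
$X, Y \subset V$, not necessarily disjoint, $e(X,Y)$ is the number of ordered
pairs $(x,y) \in X \times Y$ such that $xy$ is an edge {\em of $G$}.

\section{Preliminaries}
\label{section_preliminaries}

We use Chernoff's inequality in the following form
(see~\cite[Section~2.1]{JaLuRu}).

\begin{THM} \label{thm_Chernoff}
Let $S$ be a sum of independent random variables with values in $[0,1]$. If
$\Ex S \le m$ and $0 < \gamma \le 1$, then
$P(|S - \Ex S| \ge \gamma m) \le 2e^{-\gamma^2 m/3}$.
\end{THM}

The next definition lists all that we need to know about the random graph.

\begin{DFN} \label{dfn_uniform}
Let $p, \eta \in (0,1]$. The graph $G$ is {\em $(p,\eta)$-uniform} if its maximum
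degree is at most $(1+\eta)np$ and $\big| e(X,Y) - p|X||Y| \big|$ is at most
\begin{itemize}
  \setlength{\itemsep}{1pt}
  \setlength{\parskip}{0pt}
\item[(i)] $\eta n^2p$ for all $X, Y \subset V$;
\item[(ii)] $\eta n^2p^2$ for all $X, Y \subset V$ with $|X| \le 2np$;
\item[(iii)] $\eta n^2p^3$ for all $v \in V$ and $X, Y \subset N_G(v)$.
\end{itemize}
\end{DFN}

\begin{PROP} \label{prop_uniform}
Fix $\eta \in (0,1]$. If $p \ge \frac{20}{\eta} n^{-1/2}$, then $G(n,p)$ is
a.a.s.~$(p,\eta)$-uniform.
\end{PROP}

\begin{proof}
The degree bound fails with probability at most $2ne^{-\eta^2np/3} = o(1)$. Let
$M$ be $n^2p$, $n^2p^2$, or $n^2p^3$ in cases (i), (ii), and (iii), respectively.
In case (iii), first fix $v$ and expose the edges at $v$. We may assume that
$|N_G(v)| \le 2np$, and the edges inside $N_G(v)$ are still random.

In each case $p|X||Y| \le 4M$, and $\Ex\, e(X,Y)$ differs from $p|X||Y|$ by
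$p|X \cap Y| = o(M)$. Each edge contributes at most $2$ to $e(X,Y)$, so
Theorem~\ref{thm_Chernoff} applies to $S = e(X,Y)/2$ with $m = 2M$ and
$\gamma = \eta/8$. It shows that a given pair $X,Y$ violates its condition with
probability at most $2e^{-\eta^2M/96}$. As $\eta^2np^2 \ge 400$, this is at most
$2e^{-4n}$ in cases (i) and (ii), where there are at most $4^n$ pairs. It is at
most $2e^{-4np}$ in case (iii), where there are at most $4^{2np} \le e^{3np}$
pairs for each $v$. A union bound completes the proof.
\end{proof}

\section{Main Theorem}
\label{section_main}

By Proposition~\ref{prop_uniform}, Theorem~\ref{thm_main} follows from a
deterministic statement.

\begin{THM} \label{thm_main2}
Given $\eps \in (0,\frac12]$, let $k = \lceil 10/\eps \rceil$, $\delta = 1/k$,
and $\eta = \delta^8$. Let $G$ be a $(p,\eta)$-uniform graph on
$n \ge n_0(\eps)$ vertices. If $H$ is a Hamiltonian subgraph of $G$ and
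$e(H) > (\frac12+\eps)\frac{n^2p}{2}$, then $H$ is pancyclic.
\end{THM}

We keep this notation throughout the section, and let $D$ be the graph on $V$
formed by the edges of $G$ that are not in $H$. Note that $\eps \ge 10\delta$.
We first find a triangle, then prove the counting lemma, and finally apply it
twice to get a cycle of any other length.

\subsection{Triangles}

\begin{LEMMA} \label{lemma_triangle}
The graph $H$ contains a triangle.
\end{LEMMA}

\begin{proof}
Suppose not. Then every triple $(v,x,y)$ with $vx, vy \in E(H)$ and
$xy \in E(G)$ has $v \in N_H(x)$ and $y \in N_D(x)$. Hence
\[
\sum_{v} e\big(N_H(v), N_H(v)\big) \le \sum_{x} e\big(N_H(x), N_D(x)\big).
\]
Applying (iii) to both sides and using $\deg_D(x) \le (1+\eta)np - \deg_H(x)$, we
get
\[
2\sum_v \deg_H(v)^2 \le (1+\eta)np \sum_v \deg_H(v) + 2\eta n^3p^2 .
\]
Write $\sum_v \deg_H(v) = \alpha n^2p$, so that $\alpha > \frac12+\eps$. By the
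Cauchy--Schwarz inequality, $2\alpha^2 \le (1+\eta)\alpha + 2\eta$. Dividing by
$\alpha$ gives $2\alpha \le 1 + 5\eta < 1 + 2\eps$, a contradiction.
\end{proof}

\subsection{Linked Pairs}

Call an ordered pair $(x,y)$ of vertices {\em light} if
\[
\deg_D(x) + \deg_D(y) \le (1-\eps)np .
\]
Given $U \subset V$ and an injection $\sigma \colon U \to V$, call $(x,y)$
{\em $\sigma$-linked} if there is a $w \in U$ for which both $xw$ and
$y\sigma(w)$ are edges of $H$.

\begin{LEMMA} \label{lemma_linked}
If $|U| \ge (1-\frac{\eps}{2})n$ and $\sigma \colon U \to V$ is an injection,
then fewer than $\delta^7n^2$ light pairs are not $\sigma$-linked.
\end{LEMMA}

\begin{proof}
Let $B$ be the set of light pairs that are not $\sigma$-linked, and put
$B_x = \{y \colon (x,y) \in B\}$ and $B^y = \{x \colon (x,y) \in B\}$. Let $T$ be
the number of triples $(x,y,w)$ such that $(x,y) \in B$, $w \in U$, and both $xw$
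and $y\sigma(w)$ are edges of $G$. Since all degrees are at most $2np$, we may
apply (ii) and then (i) to get
\begin{align*}
T = \sum_x e\big(\sigma(N_G(x) \cap U), B_x\big)
  &\ge p \sum_x |N_G(x) \cap U|\,|B_x| - \eta n^3p^2 \\
  &= p \sum_y e(B^y, U) - \eta n^3p^2
  \;\ge\; p^2|U||B| - 2\eta n^3p^2 .
\end{align*}
No pair in $B$ is $\sigma$-linked, so in each of these triples $xw$ or
$y\sigma(w)$ is an edge of $D$. Using (ii) again, and the fact that the pairs in
$B$ are light,
\begin{align*}
T &\le \sum_x e\big(\sigma(N_D(x) \cap U), B_x\big)
     + \sum_y e\big(\sigma^{-1}(N_D(y)), B^y\big) \\
  &\le p \sum_{(x,y) \in B} \big(\deg_D(x) + \deg_D(y)\big) + 2\eta n^3p^2
  \;\le\; (1-\eps)np^2|B| + 2\eta n^3p^2 .
\end{align*}
Comparing the two bounds gives $\frac{\eps}{2}|B| \le 4\eta n^2$, and so
$|B| \le 8\eta n^2/\eps < \delta^7n^2$.
\end{proof}

\subsection{Longer Cycles}
\label{subsection_longer}

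Identify $V$ with $\mathbb{Z}_n$ so that $0, 1, \ldots, n-1$ is a Hamilton cycle
of $H$, and write $x^+ = x+1$. The {\em arc} $[x,y]$ is the path
$x, x+1, \ldots, y$ along this cycle, or its set of vertices. In particular,
$[x,x]$ is a single vertex. We write $\rev{[x,y]}$ for the same path traversed
from $y$ to $x$.

\begin{LEMMA} \label{lemma_cycle}
Let $I$ and $Z$ be disjoint arcs. Let $a, a^+, b, b^+$ be distinct vertices that
appear in this order on $I$, let $z, z^+ \in Z$, and let $w, w' \notin I \cup Z$.
If $az$, $b^+z^+$, $bw$, and $a^+w'$ are edges of $H$, then $H$ has a cycle with
vertex set
\[
[w,w'] \cup \{a, a^+, b, b^+, z, z^+\}.
\]
\end{LEMMA}

\begin{proof}
Each of $I$ and $Z$ is either contained in $[w,w']$ or disjoint from it. In each
of the resulting cases, the table gives a path from $w$ to $b$ with the required
vertex set. The edge $bw$ closes it to a cycle (see Figure~\ref{fig_cycle}).
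\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
[w,w'] \text{ contains} & \text{path} \\ \hline
\text{neither } I \text{ nor } Z & [w,w'],\ a^+,\ a,\ z,\ z^+,\ b^+,\ b \\
\text{only } Z & [w,z],\ a,\ a^+,\ \rev{[z^+,w']},\ b^+,\ b \\
\text{only } I & [w,a],\ z,\ z^+,\ [b^+,w'],\ [a^+,b] \\
\text{first } I \text{, then } Z & [w,a],\ \rev{[b^+,z]},\ [z^+,w'],\ [a^+,b] \\
\text{first } Z \text{, then } I & [w,z],\ \rev{[z^+,a]},\ [b^+,w'],\ [a^+,b]
\end{array}
\]
The first case and the last two are essentially those used in~\cite{LeSa}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw [gray] (0,0) circle (20mm);
  \foreach \s / \e in {120/105, 75/60, 0/-70, -85/-160}
    { \draw [very thick] (\s:20mm) arc (\s:\e:20mm); }
  \foreach \s / \e in {120/-70, 60/-85, 75/0, 105/-160}
    { \draw [very thick] (\s:20mm) -- (\e:20mm); }
  \foreach \s / \name in
    {120/a, 105/a^+, 75/b, 60/b^+, 0/w, -70/z, -85/z^+, -160/w'}
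    { \fill (\s:20mm) circle (0.7mm);
      \node at (\s:24mm) {\footnotesize $\name$}; }
\end{tikzpicture}
\caption{The cycle of Lemma~\ref{lemma_cycle} when $[w,w']$ contains only $Z$.}
\label{fig_cycle}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm_main2}]
By Lemma~\ref{lemma_triangle}, it remains to find a cycle of a given length $t$
with $4 \le t \le n$. Partition $V$ into $k$ arcs, called {\em blocks}, whose
sizes differ by at most one. Any two blocks together have at most
$2\delta n + 2 \le \eps n/4$ vertices.

\medskip\noindent\textbf{Step 1: light pairs in one block.}
Let $f(x) = \deg_D(x)/(np)$. The bounds on the degrees of $G$ and on $e(H)$ give
$\sum_x \big(f(x) + f(x^+)\big) \le (1 - 2\eps + 2\eta)n$. Hence at least
$(\eps - \delta - 2\eta)n \ge 8\delta n$ vertices $x$ satisfy
\[
f(x) + f(x^+) \le 1 - \eps - \delta .
\]
Discard the at most $k$ of them that are last in their block. Sort the others
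into $k^2$ classes according to their block and the value of
$\lfloor kf(x) \rfloor \in \{0, \ldots, k-1\}$. Some class $S$, lying in a block
$I$, has at least $7\delta^3n$ elements. For all $a, b \in S$ we have
\[
f(a) + f(b^+) \le f(b) + \delta + f(b^+) \le 1 - \eps ,
\]
so $(a,b^+)$ is light, and by symmetry so is $(b,a^+)$. Let $P$ be the set of
pairs $(a,b) \in S^2$ such that $a, a^+, b, b^+$ are distinct and appear in this
order on $I$. Then $|P| \ge \binom{|S|}{2} - |S| \ge 2\delta^6n^2$.

\medskip\noindent\textbf{Step 2: the first two chords.}
Let $r = 0$ if $t \le 6$, and $r = 1$ if $t \ge 7$. Apply
Lemma~\ref{lemma_linked} to the map $z \mapsto z+r$, defined on those
$z \notin I$ for which $z$ and $z+r$ lie in the same block. This excludes at most
$|I| + k \le \eps n/2$ vertices. Therefore at least
$|P| - \delta^7n^2 \ge \delta^6n^2$ pairs $(a,b) \in P$ have such a $z$ with
\begin{equation} \label{eq_first}
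az \in E(H) \quad \text{and} \quad b^+(z+r) \in E(H).
\end{equation}
As there are $k$ blocks, we can fix a block $Z \ne I$ and a set $P' \subset P$ of
at least $\delta^7n^2$ pairs, each of which satisfies \eqref{eq_first} for some
$z$ with $z, z+r \in Z$.

\medskip\noindent\textbf{Step 3: the last two chords.}
In each of the two cases below we define an injection $\sigma$ whose domain
contains $V \setminus (I \cup Z)$, and restrict it to
\[
U = \{ w \colon w \notin I \cup Z \text{ and } \sigma(w) \notin I \cup Z \}.
\]
Since $|U| \ge n - 2|I \cup Z| \ge (1-\frac{\eps}{2})n$,
Lemma~\ref{lemma_linked} shows that fewer than $|P'|$ light pairs are not
$\sigma$-linked.

Suppose first that $4 \le t \le 6$, and let $\sigma(w) = w + t - 4$. For some
$(a,b) \in P'$, the light pair $(a,b^+)$ is $\sigma$-linked, say through
$w \in U$. By \eqref{eq_first}, $a$ and $b^+$ also have a common neighbor
$z \in Z$ in $H$. The arc $[w,\sigma(w)]$ has $t - 3 \le 3$ vertices, too few to
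contain a block, so it is disjoint from $I \cup Z$. Thus
$a, [w,\sigma(w)], b^+, z$ is a cycle of length $t$ in $H$.

Now suppose that $7 \le t \le n$. Fix any set $R$ made up of four vertices of $I$
and two vertices of $Z$. Let $\sigma$ be the permutation of $V \setminus R$ that
moves each vertex $t-7$ places forward in the cyclic order of $V \setminus R$. As
$0 \le t - 7 < n - 6$, the arc $[w,\sigma(w)]$ has exactly $t-6$ vertices outside
$R$, that is,
\begin{equation} \label{eq_size}
\big| [w,\sigma(w)] \cup R \big| = t .
\end{equation}
If $w \in U$, then this arc contains all or none of $I$, and all or none of $Z$.
So for $w \in U$, \eqref{eq_size} remains true when $R$ is replaced by {\em any}
four vertices of $I$ and two vertices of $Z$.

For some $(a,b) \in P'$, the light pair $(b,a^+)$ is $\sigma$-linked. Hence there
is a $w \in U$ with $bw, a^+\sigma(w) \in E(H)$. By \eqref{eq_first}, there are
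$z, z^+ \in Z$ with $az, b^+z^+ \in E(H)$. Lemma~\ref{lemma_cycle} now gives a
cycle in $H$ with vertex set $[w,\sigma(w)] \cup \{a,a^+,b,b^+,z,z^+\}$, and this
set has exactly $t$ elements.
\end{proof}

\section{Concluding Remarks}
\label{section_concluding}

\subsection{Pseudorandom graphs}

An {\em $(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which
every adjacency eigenvalue other than the largest has absolute value at most
$\lambda$. Krivelevich, Lee, and Sudakov~\cite{KrLeSu} determined the local
resilience of pancyclicity in such graphs when $\lambda \ll d^2/n$.
Theorem~\ref{thm_main2} gives the analogue of Theorem~\ref{thm_main} in the same
range.

\begin{COR}
For every $\eps > 0$ there is a $c > 0$ such that the following holds for large
$n$. If $G$ is an $(n,d,\lambda)$-graph with $\lambda \le cd^2/n$, then all
Hamiltonian subgraphs of $G$ with more than $(\frac12+\eps)\frac{nd}{2}$ edges
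are pancyclic.
\end{COR}

\begin{proof}
We may assume that $\eps \le \frac12$. Let $p = d/n$ and $c = \eta/2$, with
$\eta$ as in Theorem~\ref{thm_main2}. The expander mixing lemma
(see~\cite{KrSu}) states that
$\big|e(X,Y) - p|X||Y|\big| \le \lambda\sqrt{|X||Y|}$ for all $X,Y \subset V$. In
the three cases of Definition~\ref{dfn_uniform}, this is at most
$\lambda n \le \eta nd$, $\lambda\sqrt{2dn} \le \eta d^2$, and
$\lambda d \le \eta d^3/n$, respectively. So $G$ is $(p,\eta)$-uniform.
\end{proof}

\subsection{The number of chords}

Every cycle constructed above has at most four edges outside the given Hamilton
cycle. Lee and Samotij~\cite[Section~4.2]{LeSa} indicated how their method also
achieves this, and conjectured that three such edges are enough. Our argument
does not settle that question.

\end{document}
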